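\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OFPT}{\mathcal{O}_{FPT}}
\newcommand{\OS}{\mathcal{O}^*}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\apx}{$*$}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\prox}{prox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{reptheorem}[1]
 {\par\medskip\noindent\textbf{Theorem~\ref{#1}} (restated)\textbf{.}\ \itshape}{\par\medskip}

\title{Tight Bounds on Augmenting Steps\\ of 4-block and 3-block Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 4-block $n$-fold matrix is assembled from $n$ copies of small matrices $A,B,D$ and a single
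matrix $C$, where $A$ is $s_A\times t_A$ and $C$ is $s_D\times t_B$. Chen, Kouteck\'y, Xu and Shi
[ESA 2020] bounded the $\ell_\infty$-norm of its Graver elements by $\OFPT(n^{s_D})$, and by
$\OFPT(n^{t_A^2+1})$ in the 3-block case $C=0$. Oertel, Paat and Weismantel [Math.\ Prog.\ 2024]
lowered the first exponent to $\min\{s_D,t_B+2\}$.

We determine the worst-case exponent for all block dimensions. Apart from the degenerate case
$t_A=1$, it equals
\[
\min\Big\{s_D,\ t_B+1,\ s_A+1,\ t_A,\ \Big\lfloor\frac{t_A+t_B}2\Big\rfloor\Big\}
\qquad\text{and}\qquad
\min\Big\{s_D,\ t_B+1,\ s_A+1,\ \Big\lceil\frac{t_A}2\Big\rceil\Big\}
\]
for 4-block and 3-block $n$-fold matrices, respectively. If the $n$ copies of the blocks may
differ and have entries at most $\Delta$ in absolute value, the worst case is
$2^{\Theta(\Delta^{\min\{s_A,t_A\}})}\,n^{\min\{s_D,t_B+1\}}$. The same tight bounds hold for the
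distance between fractional and integer optima. Finally, we show that these formulas cannot be
refined to individual blocks: no algorithm computes the exponent from $A,B,C,D$.
\end{abstract}

\noindent\textbf{Keywords:} Integer programming; Graver basis; Proximity; Undecidability

\section{Introduction}
Many algorithms for the integer program
\begin{equation}\label{IP}
\min\{\ve w\cdot\ve z : H\ve z=\ve b,\ \ve l\le\ve z\le\ve u,\ \ve z\in\Z^N\}\tag{IP}
\end{equation}
search a neighborhood of a known point. Augmentation algorithms start from a feasible solution,
and the radius they need is $g_\infty(H)$, the largest $\ell_\infty$-norm in the Graver basis
$\G(H)$. Proximity algorithms start from an optimum of the linear relaxation. The radius they need
is $\prox(H)$, the supremum, over all integer data for which \eqref{IP} is feasible, of the
$\ell_\infty$-distance from a fractional optimum to the nearest integer optimum.

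We study both quantities for \emph{generalized 4-block matrices}
\[
H=\begin{pmatrix}
C&D_1&\cdots&D_n\\ B_1&A_1&&\\ \vdots&&\ddots&\\ B_n&&&A_n
\end{pmatrix},\qquad
\begin{aligned}
&A_i\in\Z^{s_A\times t_A},&&B_i\in\Z^{s_A\times t_B},\\
&C\in\Z^{s_D\times t_B},&&D_i\in\Z^{s_D\times t_A},
\end{aligned}
\]
with entries at most $\Delta$ in absolute value. We call $(s_A,t_A,s_D,t_B)$ the \emph{format} of
$H$. If $A_i=A$, $B_i=B$ and $D_i=D$ for all $i$, then $H$ is a \emph{4-block $n$-fold matrix}. If
also $C=0$, it is a \emph{3-block $n$-fold matrix}. The notation $\OFPT$ suppresses factors that
depend only on the format and $\Delta$.

When $t_B=0$ or $s_D=0$, the norm $g_\infty(H)$ is bounded independently of $n$ \cite{EHK,Klein}.
In general it grows polynomially. The main theorem of Chen, Kouteck\'y, Xu and Shi \cite{CKXS} is
that $g_\infty(H)=\OFPT(n^{s_D})$ for 4-block $n$-fold matrices, and they show that this is tight
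when the other three dimensions exceed $s_D$. To our knowledge the best general bound is
$\OFPT(n^{\min\{s_D,t_B+2\}})$, due to Oertel, Paat and Weismantel \cite{OPW}. It covers
generalized matrices and proximity as well. For 3-block matrices, \cite{CKXS} places the exponent,
as a function of $t_A$, between about $t_A/4$ and $t_A^2+1$. That paper also raises the problem of
bounding the 4-block exponent explicitly by the dimensions of $A$ and $B$.

\subsection{Our Contribution}
We close these gaps. In all theorems the four block dimensions are positive. Our first result
improves the bounds of \cite{CKXS,OPW}. It also covers the first $t_B$ coordinates $\ve g^0$ of a
Graver element $\ve g$, which are the ones enumerated by the algorithms in those papers.

\begin{theorem}\label{thm:main}
For every generalized 4-block matrix $H$,
\[ g_\infty(H),\ \prox(H)\ \le\ \OFPT\big(n^{\min\{s_D,\,t_B+1\}}\big). \]
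With $m=\min\{s_D,t_B\}$, every $\ve g\in\G(H)$ also satisfies $\|\ve g^0\|_\infty=\OFPT(n^m)$ and
$\|\ve g\|_1=\OFPT(n^{m+1})$. For all $s_D$ and $t_B$, each of these exponents is attained, even by
3-block $n$-fold matrices.
\end{theorem}

The upper bound comes from circuits, that is, kernel vectors of minimal support. We show that they
have norm $\OFPT(n^{t_B})$, and Carath\'eodory's theorem then costs a factor $n$. This loss cannot
be avoided, as the following system shows for odd $n$:
\begin{equation}\label{eq:example}
2u^i+w^i=x\quad(1\le i\le n),\qquad \sum_i w^i=x,\qquad \sum_i v^i=\sum_i(2u^i+w^i).
\end{equation}
It has one global variable $x$. Take $x=n$, $w^i=1$, $u^i=(n-1)/2$, $v^1=n^2$, and $v^i=0$ for
$i>1$. In any integer solution between zero and this one, every $w^i\in\{0,1\}$ has the parity of
$x$. So the $w^i$ are all $0$ or all $1$, and our solution is a Graver element of norm $n^2$.
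In effect, the parity of $x$ acts as one more global variable.

When the blocks are repeated, the dimensions of $A$ matter too. We find the exact exponent as a
function of the whole format. Let
\begin{align*}
e_4&=\min\{s_D,\ t_B+1,\ s_A+1,\ t_A,\ \lfloor (t_A+t_B)/2\rfloor\},\\
e_3&=\min\{s_D,\ t_B+1,\ s_A+1,\ \lceil t_A/2\rceil\}.
\end{align*}

\begin{theorem}\label{thm:four}
Fix a format with $t_A\ge2$, and fix $\Delta\ge2$. The maxima of $g_\infty(H)$ and of $\prox(H)$
over 4-block $n$-fold matrices are $\Theta(n^{e_4})$.
\end{theorem}

\begin{theorem}\label{thm:three}
Fix a format with $t_A\ge2$, and fix $\Delta\ge4$. The maxima of $g_\infty(H)$ and of $\prox(H)$
over 3-block $n$-fold matrices are $\Theta(n^{e_3})$.
\end{theorem}

In particular, the exponent $t_A^2+1$ of \cite{CKXS} drops to $\lceil t_A/2\rceil$, and the exponent
$t_A$ is valid without the hypothesis $C=0$. A remark in Section~\ref{sec:three} determines
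$g_\infty$ for $t_A=1$. For generalized matrices we also determine how the hidden factor depends
on $\Delta$.

\begin{theorem}\label{thm:delta}
Fix a format with $t_A\ge2$, and let $\rho=\min\{s_A,t_A\}$. For all sufficiently large $\Delta$
and all $n\ge4\Delta^{2\rho}$, the maxima of $g_\infty(H)$ and of $\prox(H)$ over generalized
4-block matrices are
\[ 2^{\Theta(\Delta^\rho)}\cdot n^{\min\{s_D,\,t_B+1\}}, \]
where the implied constants depend only on the format.
\end{theorem}

One would like to go beyond the worst case and read off the exponent of any given blocks.
We prove that this is impossible. Write $H^{(n)}$ for the 4-block $n$-fold matrix with fixed blocks
$A,B,C,D$.

\begin{theorem}\label{thm:undec}
No algorithm, given $A,B,C,D$ and an integer $E$, distinguishes the case
$g_\infty(H^{(n)})=O(n^E)$ from the case that $g_\infty(H^{(n)})\ge n^{E+1}$ for all sufficiently
large odd $n$.
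\end{theorem}

\subsection{Related Work}
Hemmecke, K\"oppe and Weismantel \cite{HKW10,HKW14} introduced 4-block $n$-fold IP and gave the
first polynomial bounds on $g_\infty$, with an exponent exponential in $s_D$. The improvement in
\cite{CKXS} uses the Steinitz lemma, and the one in \cite{OPW} uses a colorful version of it.
Chen, Chen and Zhang \cite{CCZ} studied the case $\rank B\le1$.\footnote{As we recall it,
\cite{CCZ} states lower and upper bounds on $g_\infty$ that are linear in $n$. We have not
rechecked its hypotheses. Example \eqref{eq:example} and Corollary~\ref{cor:rank} show that under
the sole assumption $\rank B\le1$ the worst case has order $n^2$.}
For 2-stage stochastic matrices ($s_D=0$), Klein \cite{Klein} proved doubly exponential upper and
lower bounds, and Cslovjecsek et al.\ \cite{CEPVW} proved a proximity bound. We use ideas from both
papers in Lemma~\ref{lem:twostage} and Theorem~\ref{thm:delta}. Passing from circuits to Graver
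elements and proximity by Carath\'eodory's theorem is classical \cite{CGST,Sturmfels}.

On the algorithmic side, Lassota and Ligthart \cite{LL} reduced the exponent of the running time
to $t_B+O(1)$. Fixed-parameter tractability was then proved by Jansen, Ohnesorge and Wambsganz
\cite{JOW} and independently by Kouteck\'y, Lassota and Ligthart \cite{KLL}, both building on
Ligthart \cite{Ligthart}. These algorithms exploit convexity of value functions in place of a bound
on $g_\infty(H)$. Our results are structural, and we do not claim a faster algorithm.

\medskip\noindent\textbf{Organization.}
Sections~\ref{sec:four} and~\ref{sec:three} treat 4-block and 3-block matrices, and
Section~\ref{sec:undec} proves Theorem~\ref{thm:undec}. An asterisk indicates that a proof is in
the appendix.

\section{Preliminaries}
\noindent\textbf{Notation.}
Vectors are set in boldface. We split a vector $\ve z\in\R^{t_B+nt_A}$ as
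$(\ve x,\ve y^1,\dots,\ve y^n)$, where $\ve x=\ve z^0$ holds the \emph{global variables} and the
\emph{brick} $\ve y^i$ holds \emph{local variables}. The first $s_D$ rows of $H$ are \emph{global}.
The remaining rows are \emph{local}, and they form a matrix $F$.

Let $L$ be the least common multiple of the nonzero minors of $A_1,\dots,A_n$, with $L=1$ if there
are none. We write $\OS(f)$ for a quantity bounded by $(2L\Delta)^c f$, where $c$ depends only on
the format. With $\rho=\min\{s_A,t_A\}$, Chebyshev's estimate gives, for a fixed format,
\begin{equation}\label{eq:L}
L\le\operatorname{lcm}(1,\dots,\rho!\,\Delta^\rho)=2^{O(\Delta^\rho)}.
\end{equation}
In particular, $\OS(f)$ implies $\OFPT(f)$.

\smallskip\noindent\textbf{Graver basis and proximity.}
We write $\ve z\sqsubseteq\ve z'$ if $z_jz'_j\ge0$ and $|z_j|\le|z'_j|$ for all $j$. A \emph{cycle}
of $H$ is a nonzero integer vector in $\ker H$. The Graver basis $\G(H)$ consists of the
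$\sqsubseteq$-minimal cycles. Repeated subtraction shows that every cycle $\ve h$ is a sum of
Graver elements $\ve g\sqsubseteq\ve h$. All our lower bounds use the following consequence.
\begin{equation}\label{eq:odd}
\text{If $\ve h$ is a cycle and $h_j$ is odd, then some $\ve g\in\G(H)$ has
$\ve g\sqsubseteq\ve h$ and $g_j$ odd.}
\end{equation}
Padding the blocks with zero rows or columns does not decrease $g_\infty$. So a lower bound for
one format holds for all larger formats.

A real vector $\ve z\in\ker H$ is \emph{cycle-free} if there is no cycle $\ve h\sqsubseteq\ve z$.
Let $\varphi(H)$ be the supremum of $\|\ve z\|_\infty$ over cycle-free $\ve z$. It depends only on
$\ker H$. The upper bounds in the next lemma are standard \cite{CGST,OPW}.

\begin{lemma}\label{lem:phi}
$g_\infty(H)\le\varphi(H)$ and $g_\infty(H)-1\le\prox(H)\le\varphi(H)$.
\end{lemma}
\begin{proof}
If $\ve g\in\G(H)$ and $0<\theta<1$, then $\theta\ve g$ is cycle-free. This gives the first
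inequality. For the second, choose $\ve g\in\G(H)$ with $g_j=g_\infty(H)$, and maximize $z_j$ subject
to $H\ve z=\ve0$, $\ve z\sqsubseteq\ve g$ and $z_j\le g_j-1$. The only integer solution is $\ve0$,
and the fractional optimum has value $g_j-1$.

For the third, let $\ve z^*$ be a fractional optimum and $\ve z$ an integer optimum closest to it in
the $\ell_1$-norm. If $\ve h\sqsubseteq\ve z-\ve z^*$ were a cycle, then $\ve z^*+\ve h$ and
$\ve z-\ve h$ would be feasible. Hence $\ve w\cdot\ve h\ge0$, and $\ve z-\ve h$ would be a closer
integer optimum.
\end{proof}
It therefore suffices to bound $\varphi$ from above and $g_\infty$ from below.

\smallskip\noindent\textbf{Circuits and Cramer's rule.}
A \emph{circuit} is a cycle with inclusion-minimal support and coprime entries. The extreme rays of
the intersection of $\ker H$ with an orthant are spanned by circuits. By Carath\'eodory's theorem,
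every $\ve z\in\ker H$ is thus a nonnegative combination of at most $\dim\ker H$ circuits from an
orthant containing $\ve z$.

If an integer matrix with $d$ columns has a one-dimensional kernel, choose $d-1$ independent rows.
By Cramer's rule the kernel is spanned by the integer vector whose $j$-th entry is, up to sign,
the minor of these rows that omits column $j$. Applied to tight constraints, this also gives
integer generators for the extreme rays of a pointed rational cone.

\smallskip\noindent\textbf{Local elimination.}
Choose a basis among the columns of $A_i$, and rows on which this basis is nonsingular. Let
$\ve v^i$ consist of the nonbasic coordinates of $\ve y^i$. Solving the chosen rows for the basic
coordinates gives matrices $M_i,K_i$ with $A_iK_i=0$ such that, for $R_i=B_i+A_iM_i$,
\begin{equation}\label{eq:elim}
B_i\ve x+A_i\ve y^i=\ve0\iff R_i\ve x=\ve0\ \text{ and }\ \ve y^i=M_i\ve x+K_i\ve v^i .
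\end{equation}
The matrices $LM_i$, $LK_i$ and $LR_i$ are integral with entries $\OS(1)$. Every row of $M_i$ is a
linear combination of rows of $B_i$.

\smallskip\noindent\textbf{The Steinitz lemma.}
We use the following form.
\begin{lemma}[\cite{GS}]\label{lem:steinitz}
Any finite sequence of vectors in $\R^d$ with sum $\ve0$ and $\ell_\infty$-norms at most $\zeta$
can be ordered so that all partial sums have $\ell_\infty$-norm at most $d\zeta$.
\end{lemma}

\section{4-block $n$-fold IP}\label{sec:four}

\subsection{Upper bounds for generalized matrices}
We begin with the exponent $s_D$. Up to the hidden factor, the next two lemmas are known
\cite{CEPVW,CKXS,OPW}. We prove them because Theorem~\ref{thm:delta} needs that factor to be
polynomial in $L\Delta$. The first proof follows \cite{Klein,CEPVW} in choosing a dominant vertex
for each brick and intersecting the resulting cones.

\begin{lemma}\label{lem:twostage}
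$\varphi(F)=\OS(1)$.
\end{lemma}
\begin{proof}
Let $\ve z=(\ve x,\ve y^1,\dots,\ve y^n)$ be cycle-free for $F$. After negating columns we may assume
$\ve z\ge\ve0$. Then $\ve y^i$ lies in the pointed polyhedron
$P_i=\{\ve y\ge\ve0:A_i\ve y=-B_i\ve x\}$. Write it as a convex combination of at most $t_A+1$
vertices plus a nonnegative combination of at most $t_A$ integer generators of extreme rays, each
of norm $\OS(1)$. The ray coefficients are less than $1$, because a ray generator placed in brick
$i$ is a cycle. Every vertex equals $M_i\ve x$ for some choice of basis in \eqref{eq:elim}. Hence
$\|\ve y^i\|_\infty=\OS(1+\|\ve x\|_\infty)$, and it remains to bound $\ve x$.

For each $i$, fix the basis of a vertex with the largest coefficient. Then
$\ve0\le M_i\ve x\le(t_A+1)\ve y^i$. The vector $\ve x$ lies in the pointed cone
\[ \{\ve x'\ge\ve0:\ R_i\ve x'=\ve0,\ M_i\ve x'\ge\ve0\text{ for all }i\}\subseteq\R^{t_B}. \]
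So $\ve x=\sum_j\mu_j\ve e_j$ with at most $t_B$ terms, where $\mu_j\ge0$ and the $\ve e_j$ are
nonzero integer vectors of this cone with norm $\OS(1)$. If some $\mu_j\ge(t_A+1)L$, then
$L(\ve e_j,M_1\ve e_j,\dots,M_n\ve e_j)$ is a cycle between $\ve0$ and $\ve z$. This is impossible,
so $\|\ve x\|_\infty=\OS(1)$.
\end{proof}

\begin{lemma}\label{lem:rows}
$\varphi(H)=\OS(n^{s_D})$ for every $s_D\ge0$.
\end{lemma}
\begin{proof}
The case $s_D=0$ is Lemma~\ref{lem:twostage}. Otherwise, let $\ve z$ be cycle-free for $H$.
Subtract elements of $\G(F)$ that are $\sqsubseteq$ the current remainder for as long as possible.
This gives $\ve z=\ve f_0+\ve f_1+\dots+\ve f_k$ with all terms in one orthant, where
$\ve f_1,\dots,\ve f_k\in\G(F)$ and $\ve f_0$ is cycle-free for $F$. All terms have norm $\OS(1)$ by
Lemmas~\ref{lem:phi} and~\ref{lem:twostage}.

The vectors $\ve h_j=(C\ D_1\cdots D_n)\ve f_j$ have norm $\OS(n)$ and sum $\ve0$. They are integral
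for $j\ge1$, and hence also for $j=0$. Order them as in Lemma~\ref{lem:steinitz}. If two of the
partial sums of lengths $0,\dots,k$ coincide, the sequence splits into two nonempty parts of sum
$\ve0$. One part avoids $\ve h_0$, and the corresponding $\ve f_j$ add up to a cycle of $H$ that is
$\sqsubseteq\ve z$. So these $k+1$ partial sums are distinct points of $\Z^{s_D}$ of norm $\OS(n)$.
It follows that $k+1=\OS(n^{s_D})$.
\end{proof}

We now turn to circuits. Let $r\le t_B$ be the dimension of the space spanned by the rows of
$B_1,\dots,B_n$.

\begin{lemma}\label{lem:circuit}
Every circuit $\ve c$ of $H$ satisfies
\[ \|\ve c\|_\infty=\OS(n^r),\qquad \|\ve c^0\|_\infty=\OS(n^{t_B-1}),\qquad
\|\ve c\|_1=\OS(n^{t_B}). \]
\end{lemma}
\begin{proof}
Delete the columns outside the support of $\ve c$. The kernel becomes the line spanned by $\ve c$,
the rank $r$ does not increase, and no new minors appear. Apply \eqref{eq:elim} to each remaining
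block. This identifies the kernel with the solutions $(\ve x,\ve v)$, where
$\ve v=(\ve v^1,\dots,\ve v^n)$, of
\begin{equation}\label{eq:reduced}
R_i\ve x=\ve0\quad(1\le i\le n),\qquad
\Big(C+\sum_iD_iM_i\Big)\ve x+\sum_iD_iK_i\ve v^i=\ve0 .
\end{equation}
The vector $\ve v$ occurs in only $s_D$ equations, and the solution space is a line. So $\ve v$ has
at most $s_D+1$ coordinates, and \eqref{eq:reduced} has at most $t_B+s_D+1$ variables.

Multiply \eqref{eq:reduced} by $L$ and write its integer matrix as $G_0+G_1$, where $G_1$ contains
the block $L\sum_iD_iM_i$ and is zero elsewhere. The entries of $G_0$ are $\OS(1)$ and those of $G_1$
are $\OS(n)$. Moreover $\rank G_1\le r$, since the rows of $\sum_iD_iM_i$ are combinations of rows
of the $B_i$.

Expand a minor of $G_0+G_1$ by linearity in each column. Terms with more than $r$ columns from
$G_1$ vanish, so the minor is $\OS(n^r)$. If the minor omits a column belonging to $\ve x$, at most
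$t_B-1$ nonzero columns of $G_1$ are available, so it is also $\OS(n^{t_B-1})$. Cramer's rule
therefore gives a nonzero integer solution with $\|(\ve x,\ve v)\|_\infty=\OS(n^r)$ and
$\|\ve x\|_\infty=\OS(n^{t_B-1})$.

The vector $L(\ve x,M_1\ve x+K_1\ve v^1,\dots,M_n\ve x+K_n\ve v^n)$ is integral, so it is a nonzero
integer multiple of $\ve c$. This proves the first two bounds. Its $\ell_1$-norm is
$\OS(n\|\ve x\|_\infty+\|\ve v\|_1)$, which proves the third.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $k=\dim\ker H\le t_B+nt_A$. Every cycle-free $\ve z$ satisfies
$\|\ve z\|_\infty=\OS(kn^r)$, $\|\ve z^0\|_\infty=\OS(kn^{t_B-1})$ and $\|\ve z\|_1=\OS(kn^{t_B})$.
\end{corollary}
\begin{proof}
Write $\ve z$ as a nonnegative combination of at most $k$ circuits from its orthant. All
coefficients are less than $1$, since $\ve z$ is cycle-free.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
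Lemma~\ref{lem:rows} and Corollary~\ref{cor:rank} give
\begin{equation}\label{eq:main}
\varphi(H)=\OS\big(n^{\min\{s_D,\,t_B+1\}}\big).
\end{equation}
Together with $\|\ve z\|_1\le(t_B+nt_A)\|\ve z\|_\infty$, they also give $\|\ve z^0\|_\infty=\OS(n^m)$
and $\|\ve z\|_1=\OS(n^{m+1})$ for cycle-free $\ve z$. Now apply Lemma~\ref{lem:phi}, and take
$\ve z=\ve g/2$.
\end{proof}
The tightness part of Theorem~\ref{thm:main} is proved in Section~\ref{sec:three}.

\subsection{The exact exponent}
We first extend example \eqref{eq:example}.

\begin{lemma}\label{lem:low4}
Let $q,n\ge1$. There are 4-block $n$-fold matrices with $\Delta=2$ and
\begin{itemize}
\item format $(q,q+1,q,q)$ and $g_\infty\ge n^q/2$;
\item each of the formats $(q,q+1,q+1,q+1)$ and $(q,q+2,q+1,q)$, and $g_\infty\ge n^{q+1}/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\varepsilon=1$ for odd $n$ and $\varepsilon=2$ for even $n$. Take global variables
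$x_1,\dots,x_q$ and local variables $w^i,u^i_1,\dots,u^i_q$. Abbreviate $\ell^i_1=2u^i_1+w^i$ and
$\ell^i_j=u^i_j$ for $j\ge2$. The first matrix is given by
\[
\ell^i_j=x_j\quad(\text{all }i,j),\qquad \sum_iw^i=\varepsilon x_1,\qquad
\sum_i\ell^i_j=x_{j+1}\quad(1\le j<q).
\]
Every solution has $x_j=n^{j-1}x_1$. Set $x_1=2n+1$, $w^2=\dots=w^n=1$ and
$w^1=\varepsilon x_1-(n-1)$. All $w^i$ are positive and odd, so these values extend to a cycle
$\ve h$. By \eqref{eq:odd}, some Graver element $\ve g\sqsubseteq\ve h$ has $x_1$ odd. In $\ve g$,
every $w^i$ is nonnegative and odd. Hence $x_1\ge n/2$ and $x_q\ge n^q/2$.

For the other two matrices, add one global row. It is either $\sum_i\ell^i_q=x_{q+1}$, with a new
global variable, or $\sum_i\ell^i_q=\sum_iv^i$, with a new local variable. In the second case
extend $\ve h$ with $v^i=0$ for $i>1$. The same argument gives a Graver element with an entry
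$nx_q\ge n^{q+1}/2$.
\end{proof}

The next lemma uses that the blocks are repeated.

\begin{lemma}\label{lem:rankA}
Let $H$ be a 4-block $n$-fold matrix and $a=\rank A$. Then $\varphi(H)=\OFPT(n^{a+1})$. If $a=t_A$,
then $\varphi(H)=\OFPT(n^{\min\{t_A,t_B\}})$.
\end{lemma}
\begin{proof}
Invertible integer row operations turn $(B\ A)$ into
$\left(\begin{smallmatrix}B'&A'\\B''&0\end{smallmatrix}\right)$, where $A'$ has $a$ rows. Impose
$B''\ve x=\ve0$ once, as additional global rows. The kernel is unchanged, and now
$r=\rank B'\le\min\{a,t_B\}$. Apply Corollary~\ref{cor:rank}. If $a=t_A$, then $\ve x$ determines all
bricks, so $\dim\ker H\le t_B$.
\end{proof}

\begin{reptheorem}{thm:four}
For $t_A\ge2$ and $\Delta\ge2$, the maxima of $g_\infty$ and $\prox$ over 4-block $n$-fold matrices
are $\Theta(n^{e_4})$, where $e_4=\min\{s_D,t_B+1,s_A+1,t_A,\lfloor(t_A+t_B)/2\rfloor\}$.
\end{reptheorem}
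\begin{proof}
We first bound $\varphi(H)$. The exponents $s_D$ and $t_B+1$ are given by \eqref{eq:main}, and the
exponents $s_A+1$ and $t_A$ by Lemma~\ref{lem:rankA}. For the last exponent, let $a=\rank A$ and
\[ V=\{(\ve x,\ve y):nB\ve x+A\ve y=\ve0\},\qquad \dim V\le t_A+t_B-a. \]
Every vector in $\ker F$ has $(\ve x,\sum_i\ve y^i)\in V$, and the global rows depend only on this
pair. Let $p$ be the rank of the restriction of $(C\ D)$ to $V$.

If $p=\dim V$, then $\ve x=\ve0$ throughout $\ker H$. Adding the global rows $\ve x=\ve0$ and
replacing $B$ by $0$ preserves the kernel. So $\varphi(H)=\OFPT(n)$ by Corollary~\ref{cor:rank}.

If $p<\dim V$, we can delete all but $p$ global rows without changing the kernel.
Lemma~\ref{lem:rows} then gives the exponent $t_A+t_B-a-1$, while Lemma~\ref{lem:rankA} gives $a+1$.
The smaller of these two integers is at most $\lfloor(t_A+t_B)/2\rfloor$.

For the lower bound we use Lemma~\ref{lem:low4} and padding. If $e_4=1$, take the format
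$(1,2,1,1)$. Otherwise let $q=e_4-1$. Then $s_A\ge q$, $t_A\ge q+1$, $s_D\ge q+1$, $t_B\ge q$ and
$t_A+t_B\ge2q+2$. So one of the last two formats of Lemma~\ref{lem:low4} fits.
\end{proof}

If the blocks may vary, different bricks can carry different rows of the construction, and
$s_A=1$, $t_A=2$ suffice. Adding Klein's divisibility construction \cite{Klein} then matches the
factor \eqref{eq:L}.

\begin{reptheorem}{thm:delta}
{\upshape(\apx)} For $t_A\ge2$, large $\Delta$ and $n\ge4\Delta^{2\rho}$, the maxima of $g_\infty$
and $\prox$ over generalized 4-block matrices are $2^{\Theta(\Delta^\rho)}n^{\min\{s_D,t_B+1\}}$.
\end{reptheorem}

\section{3-block $n$-fold IP}\label{sec:three}
When $C=0$, a global row cannot refer to a global variable directly. We get around this by
splitting the bricks into two groups whose contributions almost cancel.

\begin{lemma}\label{lem:low3}
Let $q,n\ge1$. There are 3-block $n$-fold matrices with $\Delta\le4$ and
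\begin{itemize}
\item format $(q,2q,q,q)$ and a Graver element with $\|\ve g^0\|_\infty\ge\frac29n^q$ and
$\|\ve g\|_1\ge\frac13n^{q+1}$;
\item format $(q,2q+1,q+1,q)$ and $g_\infty\ge\frac23n^{q+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take global variables $x_j$ and local variables $u^i_j,w^i_j$ for $1\le j\le q$. The local rows are
$2u^i_j+w^i_j=3x_j$. The global rows are
\[
\sum_i(u^i_1-w^i_1)=0,\qquad
\sum_i(u^i_j-w^i_j)=2\sum_i(2u^i_{j-1}+w^i_{j-1})\quad(2\le j\le q).
\]
Let $n_2=\lfloor(n-1)/3\rfloor$, $n_1=n-n_2$ and $d=n_1-2n_2\in\{1,2,3\}$. Consider solutions of
the local rows with the zero pattern
\begin{equation}\label{eq:pattern}
u^i_j=0\quad(i>n_1,\ j\ge1),\qquad w^i_j=0\quad(i\le n_1,\ j\ge2).
\end{equation}
For these, $u^i_j-w^i_j$ equals $\frac32(x_j-w^i_j)$ if $i\le n_1$ and $-3x_j$ if $i>n_1$. So the
global rows become
\begin{equation}\label{eq:three}
dx_1=\sum_{i\le n_1}w^i_1,\qquad dx_j=4nx_{j-1}\quad(2\le j\le q).
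\end{equation}
Set $x_1=3^q(2n+1)$ and $x_j=(4n/d)^{j-1}x_1$, which is an even integer for $j\ge2$. Set $w^i_1=1$
for $2\le i\le n_1$ and $w^1_1=dx_1-(n_1-1)$. The last number is positive, and it is odd because
$d\equiv n_1\pmod2$. These values therefore extend to a cycle $\ve h$ satisfying \eqref{eq:pattern}.

By \eqref{eq:odd}, some Graver element $\ve g\sqsubseteq\ve h$ has $x_1$ odd. It satisfies
\eqref{eq:pattern} and hence \eqref{eq:three}, and its entries $w^i_1$ are nonnegative and odd.
Thus $x_1\ge n_1/3\ge2n/9$ and $x_q\ge\frac29n^q$. Also
$\|\ve g\|_1\ge\sum_i(|u^i_q|+|w^i_q|)\ge\frac32nx_q$.

For the second matrix, add a local variable $v^i$ and the global row
$\sum_iv^i=\sum_i(2u^i_q+w^i_q)$. Extend $\ve h$ with $v^i=0$ for $i>1$. The same argument gives a
Graver element with $v^1=3nx_q\ge\frac23n^{q+1}$.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}. The first matrix with $q=m$ attains the
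bounds on $\|\ve g^0\|_\infty$ and $\|\ve g\|_1$, and the bound on $g_\infty$ when $s_D\le t_B$.
When $s_D>t_B$, the second matrix with $q=t_B$ attains the bound on $g_\infty$.

\begin{reptheorem}{thm:three}
For $t_A\ge2$ and $\Delta\ge4$, the maxima of $g_\infty$ and $\prox$ over 3-block $n$-fold matrices
are $\Theta(n^{e_3})$, where $e_3=\min\{s_D,t_B+1,s_A+1,\lceil t_A/2\rceil\}$.
\end{reptheorem}
\begin{proof}
For the lower bound, use the first matrix of Lemma~\ref{lem:low3} with $q=1$ if $e_3=1$, and the
second with $q=e_3-1$ otherwise.

For the upper bound, only the exponent $\lceil t_A/2\rceil$ remains. Let $a=\rank A$. The
restriction of $D$ to $\ker A$ has rank at most $t_A-a$. So invertible integer row operations split
$D$ into a part $D'$ with at most $t_A-a$ rows and a part $D''$ that vanishes on $\ker A$.

Any two bricks of a vector in $\ker F$ differ by an element of $\ker A$. Hence
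$D''\sum_i\ve y^i=nD''\ve y^j$ for every $j$. Since $C=0$, the global rows of $D''$ can be replaced
by the local rows $D''\ve y^j=\ve0$. Lemma~\ref{lem:rows} now gives the exponent $t_A-a$, while
Lemma~\ref{lem:rankA} gives $a+1$. The smaller of these is at most $\lceil t_A/2\rceil$.
\end{proof}

\noindent\textbf{Remark.}
Let $H$ be a 4-block $n$-fold matrix with $t_A=1$. If $A=0$, then $H$ has at most $s=s_A+s_D$
distinct rows, and $g_\infty(H)\le(2s\Delta+1)^s$ by \cite[Lemma~2]{EHK}. If $A\ne0$, all bricks of
a kernel vector equal one number $y$, and the kernel is given by $B\ve x+Ay=\ve0$ and
$C\ve x+nDy=\ve0$. For $C=0$ this space does not depend on $n$, and for $t_B=1$ it is zero or a fixed
line. In both cases $g_\infty(H)=\OFPT(1)$. For general $C$ and $t_B\ge2$, the worst case is
$\Theta(n)$, by Lemma~\ref{lem:rankA} and the system $y^i=x_1$, $\sum_iy^i=x_2$.

\section{No algorithm computes the exponent}\label{sec:undec}
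We reduce from Hilbert's tenth problem. By the theorem of Davis, Putnam, Robinson and Matiyasevich
\cite{Mat}, no algorithm decides whether an integer polynomial $f$ has a zero in nonnegative
integers.

\smallskip\noindent\textbf{Proof idea.}
The zero pattern of a cycle can encode integers between $0$ and $n$, which then act as
coefficients of the global variables. We use this to obtain an equation
$(1+n\Phi)x=n^K\sigma$, where the integer $\Phi$ can vanish exactly when $f$ has a zero. As in
\eqref{eq:example}, parity can force $\sigma=n$. Then $\Phi=0$ gives $x=n^{K+1}$, whereas
$\Phi\ne0$ gives $x=O(n^K)$. The main work is to extend the latter bound to all Graver elements,
including those whose zero pattern encodes nothing.

\subsection{Encoding and gadgets}
The first lemma packs $f=0$ into a single product by the classical Kronecker substitution.

\begin{lemma}[\apx]\label{lem:code}
From $f$ one can compute univariate integer polynomials $Q_0,\dots,Q_m$ and $S_0,\dots,S_{m'}$ such
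that, for all sufficiently large $n$, the function
\[
\Phi_n(\ve a,\ve b,\ve c)=\Big(\sum_{j=0}^mn^{3j}a_j\Big)\Big(\sum_{j=0}^mQ_j(n)c_j\Big)
-S_0(n)-\sum_{j=1}^{m'}S_j(n)b_j
\]
has a zero with all variables in $\{0,\dots,n\}$ if and only if $f$ has a zero in nonnegative
integers.
\end{lemma}

We use three gadgets. Greek letters denote global variables, and each copy of a gadget has its own
local variables.
\begin{itemize}
\item A \emph{multiplier} consists of $y^i=\eta$ for all $i$ and $\sum_iy^i=\eta'$. It enforces
$\eta'=n\eta$.
\item A \emph{selector} with input $\eta$ and output $\zeta$ consists of $u^i+v^i=\eta$ for all $i$
and $\sum_iu^i=\zeta$.
\item A \emph{parity gadget} with value $\sigma$ consists of $2y^i+w^i=\sigma$ for all $i$ and
$\sum_iw^i=\sigma$.
\end{itemize}
Chains of multipliers let us write equations among global variables whose coefficients are integer
polynomials in $n$, using blocks independent of $n$. The variables they introduce are fixed positive
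integer multiples of existing ones. They do not affect the order $\sqsubseteq$ on cycles, so we can
ignore them when deciding whether a cycle is a Graver element.

The lines $\eta=0$ and $\zeta=k\eta$, for $k=0,\dots,n$, divide the $(\eta,\zeta)$-plane into closed
\emph{sectors}. Each sector lies in a quadrant.

\begin{lemma}[\apx]\label{lem:gadget}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Let $\ve s$ be an integer solution of a selector with $(\eta,\zeta)=\ve p+\ve p'$, where
$\ve p,\ve p'$ are integer points of one sector. Then some integer solution $\ve s'\sqsubseteq\ve s$
has input-output pair $\ve p$.
\item[(b)] Let $\ve s$ be an integer solution of a parity gadget with value $\sigma$, and let
$\sigma'$ be even with $0\le\sigma'\le\max\{0,\sigma-n\}$. Then some integer solution
$\ve s'\sqsubseteq\ve s$ has value $\sigma'$.
\end{itemize}
\end{lemma}

\subsection{The reduction}
\begin{reptheorem}{thm:undec}
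No algorithm distinguishes the case $g_\infty(H^{(n)})=O(n^E)$ from the case that
$g_\infty(H^{(n)})\ge n^{E+1}$ for all sufficiently large odd $n$.
\end{reptheorem}
\begin{proof}
Apply Lemma~\ref{lem:code} to $f$. Take global variables $x,\xi,\sigma$, together with
$\alpha_j,\gamma_j$ for $0\le j\le m$ and $\beta_j$ for $1\le j\le m'$. Install selectors with
input-output pairs $(x,\alpha_j)$, $(x,\beta_j)$ and $(\xi,\gamma_j)$, and a parity gadget with value
$\sigma$. Using multipliers, impose $\xi=\sum_jn^{3j}\alpha_j$ and $\psi=n^K\sigma$, where
\[
\psi=x+n\Big(\sum_{j=0}^mQ_j(n)\gamma_j-S_0(n)x-\sum_{j=1}^{m'}S_j(n)\beta_j\Big)
\]
and $K$ is chosen below. We view $\xi$ and $\psi$ as linear functions of
$\ve z=(x,\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma)\in\R^d$, where $d=2m+m'+3$. If
$\alpha_j=a_jx$, $\beta_j=b_jx$ and $\gamma_j=c_j\xi$ for all $j$, then
\begin{equation}\label{eq:psi}
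\psi(\ve z)=\big(1+n\Phi_n(\ve a,\ve b,\ve c)\big)\,x .
\end{equation}
Choose one sector for each selector. The set of all $\ve z$ whose input-output pairs lie in the
chosen sectors is a \emph{cell}. A cell is a polyhedral cone contained in an orthant, and the cells
cover $\R^d$.

\begin{claim}\label{claim:ray}
Let $\ve z$ lie on an extreme ray of a cell and have $|x|=n^{3m}$. Then $\ve z$ is integral, and
\eqref{eq:psi} holds for some $\ve a,\ve b,\ve c$ with entries in $\{0,\dots,n\}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:ray}]
Since $\ve z$ is on an extreme ray and $x\ne0$, it cannot be moved in two opposite directions within
the cell while $x$ stays fixed. A pair with nonzero input whose output-input ratio is not in
$\{0,\dots,n\}$ is interior to its sector. Hence every $\beta_j/x$ lies in $\{0,\dots,n\}$, as
otherwise we could vary $\beta_j$.

Suppose $\xi\ne0$. For the same reason every $\gamma_j/\xi$ lies in $\{0,\dots,n\}$. So does every
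$\alpha_j/x$, as otherwise we could vary $\alpha_j$ while keeping all ratios $\gamma_k/\xi$ fixed.
The claim follows in this case.

Suppose $\xi=0$. Then every $\gamma_j$ is zero, as otherwise we could rescale it. This gives
\eqref{eq:psi} with $\ve a=\ve c=\ve0$. At most one ratio $\alpha_j/x$ lies outside $\{0,\dots,n\}$,
as otherwise we could vary two of the $\alpha_j$ while keeping $\xi=0$. For the exceptional index,
$\xi=0$ shows that $n^{3j}\alpha_j$ is an integer multiple of $x=\pm n^{3m}$. So this $\alpha_j$ is an
integer too.
\end{proof}

On each extreme ray with $x\ne0$, take the point of Claim~\ref{claim:ray} as its \emph{generator}.
On the other extreme rays, take an integer generator given by Cramer's rule. The inequalities
defining a cell have coefficients at most $n^{3m+1}$ in absolute value. From this and \eqref{eq:psi}
we can compute an integer $\kappa\ge3m$ such that $|\psi(\ve e)|\le n^\kappa$ for all $n\ge2$ and all
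generators $\ve e$. Cells and $\psi$ do not depend on $K$, so we may now set $K=2\kappa$. From here
on, $n$ is sufficiently large.

\smallskip\noindent\textbf{Case 1: $f$ has a zero.}
Let $n$ be odd, and let $(\ve a,\ve b,\ve c)$ be a zero of $\Phi_n$ with entries in $\{0,\dots,n\}$.
Set $x=n^{K+1}$, $\sigma=n$ and all $w^i=1$. In a selector with input $\eta$ whose corresponding
entry of $(\ve a,\ve b,\ve c)$ is $k$, set $(u^i,v^i)=(\eta,0)$ for $i\le k$ and $(u^i,v^i)=(0,\eta)$
for $i>k$. By \eqref{eq:psi} this defines a cycle $\ve h$.

By \eqref{eq:odd}, some Graver element $\ve g\sqsubseteq\ve h$ has $\sigma$ odd. In $\ve g$ all $w^i$
equal $1$, so $\sigma=n$. The zeros of $\ve h$ persist in $\ve g$, so each selector output is still
$k$ times its input. Thus \eqref{eq:psi} shows that $\ve g$ has $x=\psi=n^{K+1}$.

\smallskip\noindent\textbf{Case 2: $f$ has no zero.}
Let $\ve g$ be any Graver element. After negation we may assume $\sigma\ge0$. Choose a cell
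containing its part $\ve z$, and write $\ve z=\sum_j\mu_j\ve e_j$ with at most $d$ generators of that
cell and all $\mu_j>0$.

\begin{claim}\label{claim:no}
There are no integers $0\le\nu_j<\mu_j$, not all zero, such that
$\psi(\sum_j\nu_j\ve e_j)=n^K\sigma'$ for an even $\sigma'$ with $0\le\sigma'\le\max\{0,\sigma-n\}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:no}]
Both $\ve z'=\sum_j\nu_j\ve e_j$ and $\ve z-\ve z'$ would be nonzero integer points of the cell.
Applying Lemma~\ref{lem:gadget} to every selector and to the parity gadget would extend
$(\ve z',\sigma')$ to a cycle $\ve g'\sqsubseteq\ve g$ with $\ve g'\ne\ve g$.
\end{proof}

Let $W^+$ and $W^-$ be the sums of $\mu_j|\psi(\ve e_j)|$ over the $j$ with $\psi(\ve e_j)>0$ and
$\psi(\ve e_j)<0$, respectively. Then $W^+-W^-=n^K\sigma\ge0$. If $W^->dn^K$, each of the two sums
has a term exceeding $n^{2\kappa}$. So there are $j,k$ with $\psi(\ve e_j)>0>\psi(\ve e_k)$ and
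$\mu_j,\mu_k>n^\kappa$. Taking $\nu_j=-\psi(\ve e_k)$, $\nu_k=\psi(\ve e_j)$ and $\sigma'=0$
contradicts Claim~\ref{claim:no}. Hence $W^-\le dn^K$.

Now let $\ve e_j$ be a generator with $x\ne0$. Since $\Phi_n$ has no zero, Claim~\ref{claim:ray}
gives $\psi(\ve e_j)=n^{3m}\theta$ for an integer $\theta$ with $|\theta|\ge n-1$. Suppose that
$\mu_jn^{3m}>(d+4)n^K$. The bound on $W^-$ then forces $\theta>0$, and
\[ \sigma=\frac{W^+-W^-}{n^K}>(d+4)\theta-d\ge4\theta\ge2\theta+n . \]
Taking $\nu_j=2n^{K-3m}$ and $\sigma'=2\theta$ contradicts Claim~\ref{claim:no}. So
$\mu_jn^{3m}\le(d+4)n^K$ for every such $j$, and $\ve g$ has $|x|\le d(d+4)n^K$.

\smallskip
It remains to make $x$ determine the norm. Let $s$ be the number of global rows used so far.
By Lemmas~\ref{lem:phi} and~\ref{lem:rows}, all entries of all Graver elements are $O(n^s)$. Attach a
further chain of $s$ multipliers to $x$, which adds coordinates equal to $x,nx,\dots,n^sx$, and let
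$E=K+s$. In Case~1 we get $g_\infty(H^{(n)})\ge n^{E+1}$ for all large odd $n$. In Case~2 we get
$g_\infty(H^{(n)})=O(n^E)$. The blocks and $E$ are computable from $f$, which proves the theorem.
\end{proof}

\section{Conclusion}
We have determined how fast the Graver elements of 4-block and 3-block $n$-fold matrices can grow
with $n$ in every format, and shown that the growth rate of individual blocks is not computable.
The lower bounds and the undecidability result have the same source: a residue of a global
variable is shared by all bricks, and this can make Graver elements a factor $n$ longer than all
circuits.

The exponent $E$ in Theorem~\ref{thm:undec} is large, and we do not know whether one can decide if
$g_\infty(H^{(n)})$ is bounded. We have also not determined the exponents for $\Delta=1$ in
Theorem~\ref{thm:four} or for $\Delta\le3$ in Theorem~\ref{thm:three}, although our upper bounds hold
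there.

\appendix
\section{Proof of Theorem~\ref{thm:delta}}
The upper bound follows from \eqref{eq:L} and \eqref{eq:main}. For the lower bound, let
$e=\min\{s_D,t_B+1\}$ and $N=\Delta^\rho$, and assume $\Delta\ge\max\{4,e\}$. Let $\Pi$ be the product
of the odd primes $p<N$. By Chebyshev's estimate, $\Pi=2^{\Omega(N)}$. Choose $0<a_p<p$ with
$a_p\Pi/p\equiv1\pmod p$. Then
\[ \frac1\Pi=\sum_p\frac{a_p}p-a_1\qquad\text{for an integer }0\le a_1<N. \]

For an integer $1\le q<N$ with base-$\Delta$ expansion $q=\sum_{l=1}^\rho q_l\Delta^{l-1}$, a
\emph{$q$-brick} has the $\rho$ local rows
\[ y_{l+1}=\Delta y_l\quad(1\le l<\rho),\qquad \sum_lq_ly_l=x_1 . \]
As in \cite{Klein}, these rows enforce $y_1=x_1/q$. Take $a_q$ copies of the $q$-brick for $q=1$ and
for each odd prime $q<N$. This uses at most $N^2$ bricks. Let $\Lambda$ be the sum of their variables
$y_1$, with a minus sign for the $1$-bricks. Then $\Lambda=x_1/\Pi$.

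Let $k$ be the largest odd integer with $k\le n/(2e)$, so that $k\ge n/(6e)$. Add $k$ bricks with the
local row $2u^i+w^i=x_1$, and the global row $\Lambda=\sum_iw^i$. For each $1\le j<e$, add $k$ bricks
with the local row $y=x_j$, and a global row saying that these $k$ variables sum to $x_{j+1}$.

If $e\ge2$, then $x_e$ occurs in no local row, and we make it a local variable of one further brick.
All other $x_j$ are global. We have used $e\le s_D$ global rows, $\max\{1,e-1\}\le t_B$ global
variables and at most $N^2+ek+1\le n$ bricks. Pad with zeros to reach the given format and $n$.

Setting all $w^i=1$ and $x_1=\Pi k$ determines a cycle $\ve h$, because $\Pi k$ is odd and divisible
by every $q$ used. By \eqref{eq:odd}, some Graver element $\ve g\sqsubseteq\ve h$ has $x_1$ odd. It has
all $w^i=1$, and hence
\[ x_e=\Pi k^e\ge\Pi\,(n/6e)^e=2^{\Omega(\Delta^\rho)}n^e \]
for large $\Delta$. Lemma~\ref{lem:phi} transfers this bound to $\prox(H)$. \qed

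\section{Proof of Lemma~\ref{lem:code}}
By introducing a variable for each partial product in each monomial, we turn $f=0$ into a system of
equations of degree at most two in nonnegative integers $a_1,\dots,a_m$. Add nonnegative integer
variables $a_0,c_0,\dots,c_m$ and the equations $a_0c_0=1$ and $a_jc_0-a_0c_j=0$. They force
$a_0=c_0=1$ and $c_j=a_j$, so every monomial of degree at most two can be written as $a_ic_j$. We
obtain a system
\begin{equation}\label{eq:bilinear}
f_1=1,\quad f_2=\dots=f_\ell=0,\qquad\text{where } f_l=\sum_{i,j=0}^mf_{lij}\,a_ic_j ,
\end{equation}
which is solvable in nonnegative integers if and only if $f=0$ is.

Let $N=(m+1)^2$ and $[i,j]=i+(m+1)j$. The numbers $[i,j]$ are distinct and lie in $\{0,\dots,N-1\}$.
Define integer bilinear forms $F_k$ by the following identity in $T$:
\[
\Big(\sum_iT^ia_i\Big)\Big(\sum_jT^{(m+1)j}c_j\Big)\Big(\sum_{l,i,j}f_{lij}T^{lN-[i,j]}\Big)
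=\sum_{k=0}^{(\ell+1)N}F_k(\ve a,\ve c)\,T^k .
\]
The equation $[i',j']+l'N-[i,j]=lN$ forces $l'=l$ and $(i',j')=(i,j)$. Hence $F_{lN}=f_l$ for
$1\le l\le\ell$.

Let $J=\{0,\dots,(\ell+1)N\}\setminus\{N,2N,\dots,\ell N\}$. Let $\ve b$ consist of variables
$b_k^+,b_k^-$ for $k\in J$, put $T=n^3$, and define
\[ \Phi_n=\sum_kF_k(\ve a,\ve c)\,T^k-T^N-\sum_{k\in J}(b_k^+-b_k^-)\,T^k . \]
This has the required form. When all variables lie in $\{0,\dots,n\}$, the coefficient of each $T^k$
is an integer of size $O(n^2)$, which is less than $T$ in absolute value for large $n$. Then
$\Phi_n=0$ if and only if every coefficient vanishes. So a zero of $\Phi_n$ solves
\eqref{eq:bilinear}. Conversely, a fixed solution of \eqref{eq:bilinear} extends to a zero of $\Phi_n$
once $n$ exceeds all its entries and all $|F_k(\ve a,\ve c)|$. \qed

\section{Proof of Lemma~\ref{lem:gadget}}
A \emph{rounding} of a real number is its floor or its ceiling. We use two elementary facts.
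First, if the sum of some real numbers differs from an integer $k$ by less than $1$, then they have
roundings with sum $k$. Second, if $y\in\Z$ and $0\le\theta\le1$, then every rounding of $\theta y$ is
$\sqsubseteq y$.

\smallskip\noindent\textbf{(a)}
After negation we may assume that the sector lies in the half-plane $\eta\ge0$. It is generated by
$\{(1,k),(1,k+1)\}$ for some $0\le k<n$, by $\{(1,n),(0,1)\}$, or by $\{(1,0),(0,-1)\}$. Each of these
pairs is a basis of $\Z^2$. By splitting off one generator at a time, we may therefore assume that
$\ve p$ is one of the two generators.

If $\ve p=(0,1)$, then $\zeta>n\eta$, so some brick has $u^i>0>v^i$. Let $\ve s'$ equal $(1,-1)$ in this
brick and zero in the others. If $\ve p=(0,-1)$, then $\zeta<0$, so some brick has $u^i<0<v^i$, and
we use $(-1,1)$.

Let $\ve p=(1,k)$, so that $\eta\ge1$. If the other generator is $(1,k\pm1)$, then
$|\zeta/\eta-k|<1$. If it is $(0,\pm1)$, first remove all its copies from $\ve s$ as in the previous
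paragraph, after which $\zeta/\eta=k$. In both cases, choose roundings $\bar u^i$ of $u^i/\eta$ with sum
$k$. Then $1-\bar u^i$ is a rounding of $v^i/\eta$, and the bricks $(\bar u^i,1-\bar u^i)$ form the
required solution.

\smallskip\noindent\textbf{(b)}
By iteration, it suffices to split off a solution of value $2$ when $\sigma>n$. Note that then
$\sigma\ge3$. Set $\omega_i=0$ whenever $|w^i|=1$. Over the remaining indices, the sum of $w^i/\sigma$
differs from $1$ by at most $n/\sigma<1$. So we can choose roundings $\omega_i$ of these numbers with
$\sum_i\omega_i=1$.

The bricks $(1-\omega_i,2\omega_i)$ form a solution of value $2$. For every $i$, the number
$\omega_i$ is a rounding of $w^i/\sigma$. Thus $1-\omega_i$ is a rounding of $2y^i/\sigma$, and
$1-\omega_i\sqsubseteq y^i$. Finally, $2\omega_i\sqsubseteq w^i$, because $\omega_i=0$ when $|w^i|\le1$
and $2\lceil w/3\rceil\le w$ for every integer $w\ge2$. \qed

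\end{document}
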